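\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Eapprox}{\mathcal{E}_{\mathrm{approx}}}
\newcommand{\Eabrupt}{\mathcal{E}_{\mathrm{abrupt}}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\diff}{\Delta_{\delta}^{(\ell+1)}}
\newcommand{\Nbar}{\overline{N}_\ell}
\renewcommand{\emptyset}{\varnothing}

\title[Abrupt changes in point processes: a short proof]
{Detecting Abrupt Changes in Point Processes:\\ A Short Proof}
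\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the problem of locating large jumps in the unknown, possibly random, rate function of a point process. Brandenberger, Mossel and Sridhar showed that thresholding a higher-order discrete derivative of the process finds all jumps of size $S^{1/2+\epsilon}$, where $S$ measures the smoothness of the rate. We give a short, self-contained proof of their general theorem. It rests on one oscillation bound for martingales and one formula for the discrete derivative. It needs no fine discretization of time, no estimate of a quadratic variation, and no appeal to Freedman's inequality. The original argument tacitly excludes small jumps at deterministic times. We allow them, and show that a bound on their number is necessary and that ours has the right exponent.
\end{abstract}

\maketitle

\section{Introduction}

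A change-point problem asks when the mechanism behind a stream of data was altered. For a point process the data are event times, such as the times of infections in an outbreak, and the mechanism is the rate at which events arrive. A super-spreading event, for example, makes this rate jump. The jump is hard to see when the rate is unknown, drifts on a much larger scale, and depends on the past of the process.

Classical procedures such as CUSUM \cite{Page} start from a model of the data before and after the change. Brandenberger, Mossel and Sridhar \cite{BMS} did without one. Their main assumption is that the rate and its first $\ell$ conditional derivatives are bounded by a number $S$. They prove that the discrete derivative of order $\ell+1$ of the counting process reveals all jumps of size $S^\theta$, for any $\theta>(\ell+1)/(2\ell+1)$. This exponent tends to $1/2$ as $\ell$ grows, and they show that jumps of size $o(\sqrt S)$ can be undetectable.

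In this paper we give a simpler proof of their general theorem, for random rates and multiple change-points.

\subsection{Summary of contributions}
The proof in \cite{BMS} approximates the process by local polynomials and then takes differences. It uses six lemmas and Freedman's inequality. Ours keeps this outline and uses two lemmas. The savings come from three places.

First, the original proof bounds the approximation error for one pair of times. It then reaches all pairs through a grid so fine that no cell contains two discontinuities. We instead control the underlying martingales on all short intervals before introducing any polynomial. These martingales do not depend on the pair of times, so a maximal inequality on blocks as long as the detection window is enough. The fine grid disappears, and three parameters of the model drop out of the error bound with it.

Second, we compute no variances. Adding a small multiple of the compensated counting process to a martingale pads each of its jumps. The stochastic exponential of the sum then dominates the quantity we need, by the inequality $e^y\le 1+y+y^2$.

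Third, near a change-point the process is close to a polynomial plus a sum of truncated powers. Differencing gives a single formula that rules out both false alarms and missed changes.

The statement printed in \cite{BMS} omits two conditions that its proof uses, and it can fail without them. Our statement contains the original one under those conditions, and it also covers cases where they do not hold. See Remark~\ref{rem:compare} and Proposition~\ref{prop:necessary}.

\subsection{Related works}

\subsubsection*{Change-point detection}
The closest work is \cite{BMS}, and we know of no other proof of its theorem. The model, the test, the local polynomials and the martingales below all come from there. Our recursion for the Taylor remainder is a condensed form of the induction in \cite[Section~5.1]{BMS}. We reprove everything that we use. Transient changes in a piecewise constant Poisson rate are treated in \cite{FGL}, and changes in parametric epidemic models in \cite{PRR}.

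\subsubsection*{Learning structure from dynamics}
Mossel and Sridhar \cite{MS} thresholded the second derivative of an infection curve to find vertices of high degree. The fine grid of \cite{BMS} follows their paper. Dreveton, M\"urmann and Thiran \cite{DMT} recover a planted dense subgraph from the acceleration it causes in one cascade.

\subsubsection*{Martingale methods}
Our tools are classical. Exponential supermartingales underlie Freedman's inequality \cite{Freedman} and its continuous-time form \cite[Appendix~B]{SW}, and we use a variant of that argument. Covering by blocks is the usual way to bound a modulus of continuity \cite[Chapter~1]{CR}. Following a maximal inequality by a pathwise estimate is the pattern of the differential equation method \cite{DN,Warnke}. Truncated powers come from spline theory \cite{deBoor}.

\subsection{Future directions}
Two questions remain. Can the almost sure bounds on the rate and its jumps be replaced by tail bounds, as Hawkes processes would require? And how close to $\sqrt S$ can one get by letting $\ell$ grow with $S$?

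\subsection{Basic notation}
For a finite set $B\subset\mathbb R$, $\sep(B)$ is the least distance between two of its points, and is $\infty$ if $|B|\le1$. We write $f(t^-)$ for a left limit, and $a\wedge b$ for a minimum. The order $\ell\ge1$ is fixed throughout.

\subsection{Organization}
Section~\ref{sec:results} gives the model and the main theorem. Section~\ref{sec:overview} states the two intermediate results. Sections~\ref{sec:approx} and~\ref{sec:derivatives} contain the whole proof. Section~\ref{sec:examples} gives the counterexamples, which the proof does not use.

\section{Definitions and Main Results}\label{sec:results}

We work in the model of \cite[Section~3.2]{BMS}. All times lie in $[0,T]$, and the filtration $\{\cF_t\}$ satisfies the usual conditions. Let $N$ be an adapted counting process with unit jumps and rate function $\Lambda$, so that $N(t)-\int_0^t\Lambda(u)\,du$ is a martingale. The \emph{abrupt changes} form a finite, possibly random set $\cT\subset(0,T]$ whose successive points are stopping times.

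The conditional derivatives of $N$ are defined by $\lambda^{(0)}:=N$ and
\begin{equation}\label{eq:lambda}
\lambda^{(k+1)}(t):=\lim_{\epsilon\downarrow0}\frac1\epsilon\,
\E\bigg[\int_{(t,t+\epsilon]}\mathbf 1(u\notin\cT)\,d\lambda^{(k)}(u)\,\bigg|\,\cF_t\bigg].
\end{equation}
We denote their jumps by $j_k(t):=\lambda^{(k)}(t)-\lambda^{(k)}(t^-)$. The following two assumptions are in force throughout.

\begin{assumption}[Bounds]\label{as:bounds}
There are positive numbers $R,J,S_1,\dots,S_{\ell+1}$ such that, almost surely, $\Lambda\le R$ and
\[
\sup_t|\lambda^{(k)}(t)|\le S_k\quad(1\le k\le\ell+1),
\qquad
\sup_{t\notin\cT}|j_k(t)|\le J\quad(0\le k\le\ell).
\]
We put $S:=\max\{S_1,\dots,S_{\ell+1}\}$.
\end{assumption}

\begin{assumption}[Sample paths]\label{as:paths}
There is a deterministic finite set $\cD\subset(0,T]$ such that, for $0\le k\le\ell+1$, the process $\lambda^{(k)}$ is adapted and
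\[
\lambda^{(k)}(t)=\lambda^{(k)}(0)+\int_0^t\alpha^{(k)}(u)\,du
+\int_{(0,t]}\beta^{(k)}(u)\,dN(u)+\sum_{u\in\cD\cap(0,t]}\gamma^{(k)}(u).
\]
Here $\alpha^{(k)},\beta^{(k)},\gamma^{(k)}$ are adapted, and $|\alpha^{(k)}|\le L_k$ for a constant $L_k$.
\end{assumption}

In particular, each $\lambda^{(k)}$ is c\`adl\`ag and jumps only at events of $N$ and at points of $\cD$. For a window length $h>0$, let $m$ be an almost sure bound on the number of points of $\cD\setminus\cT$ in any interval of length $h$.

The local polynomial at $t$ is
\[
\Nbar(s,t):=\sum_{k=0}^{\ell}\lambda^{(k)}(t)\frac{(s-t)^k}{k!},
\]
and $\Nbar(s,t^-)$ is its left limit in $t$. The theorem concerns two events.

\begin{defn}[Polynomial approximation]
Given $h,\err>0$, the event $\Eapprox$ is that for all $s,t\in[0,T]$:
\begin{enumerate}
\item if $s\in(t,t+h)$ and $\cT\cap(t,t+h)=\emptyset$, then $|N(s)-\Nbar(s,t)|\le h\,\err$;
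\item if $s\in(t-h,t)$ and $\cT\cap(t-h,t)=\emptyset$, then $|N(s)-\Nbar(s,t^-)|\le h\,\err$.
\end{enumerate}
\end{defn}

\begin{defn}[Abrupt changes]
Given $A,\rho,\kappa>0$, the event $\Eabrupt$ is that $\sep(\cT)\ge\kappa$ and that every $t\in\cT$ satisfies $|j_1(t)|\ge A$ and $|j_k(t)|\le\rho|j_1(t)|$ for $2\le k\le\ell$.
\end{defn}

The test statistic is the discrete derivative
\[
\diff N(t):=\sum_{i=0}^{\ell+1}(-1)^{\ell+1-i}\binom{\ell+1}{i}N\big(t+(i-\ell)\delta\big),
\qquad t\in I:=[\ell\delta,\,T-\delta].
\]
Set $\theta_\ell:=(\ell+1)/(2\ell+1)$ and $c_1:=12(3\ell)^\ell$.

\begin{thm}\label{thm:main}
Fix $\ell\ge1$ and $\theta>\theta_\ell$. Let $S\to\infty$, with all other parameters allowed to depend on $S$. Put $\delta:=S^{-1/(2\ell+1)}$ and $h:=3\ell\delta$. Let $\Gamma\ge\log((1+T)/\delta^2)$, and suppose that
\begin{equation}\label{eq:conditions}
\max\{J,\Gamma,\rho,1/\kappa\}\le S^{o(1)}
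\qquad\text{and}\qquad m\le S^{\theta_\ell+o(1)}.
\end{equation}
Let $\err$ be any number with
\begin{equation}\label{eq:err}
c_1\bigg[\delta^\ell S_{\ell+1}+J\sqrt{\frac{S_1\Gamma}{\delta}}+J\Big(\frac\Gamma\delta+m\Big)\bigg]
\le\err\le S^{\theta_\ell+o(1)}.
\end{equation}
Then $\p(\Eapprox)=1-o(1)$. If moreover $A\ge S^\theta$, then for large $S$, on $\Eapprox\cap\Eabrupt$,
\begin{equation}\label{eq:inclusions}
\cT\cap I\subseteq
\Big\{t\in I:\Big|\frac1\delta\diff N(t)\Big|\ge\frac A2\Big\}
\subseteq\big\{t\in I:\cT\cap(t-\ell\delta,t+\delta]\neq\emptyset\big\}.
\end{equation}
\end{thm}

The left side of \eqref{eq:err} is always a valid choice of $\err$, because $\delta^\ell S=\sqrt{S/\delta}=S^{\theta_\ell}$ and $1/\delta\le S^{\theta_\ell}$. For a deterministic, piecewise smooth rate with break points $\cT$, one has $\lambda^{(k)}=\Lambda^{(k-1)}$, $J=1$ and $m=0$. Taking $\ell$ large then gives detection of jumps of size $S^{1/2+\epsilon}$.

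\begin{rem}[Comparison with the original statement]\label{rem:compare}
The main result of \cite{BMS} is the last theorem of its Section~3.2. There, $\Gamma$ is the specific quantity
\[
\Gamma^*:=\log\frac{T^2R^2(L_{\le\ell}+S_{\le\ell})^3}{\sep(\cD)\wedge1},
\]
where the subscript $\le\ell$ denotes a maximum over $k\le\ell$. The number $m$ does not appear, $\err$ consists of the first two terms in \eqref{eq:err}, and alarms are located to within $(\ell+1)\delta$. The proof there normalizes $T,R,L_{\le\ell},S_{\le\ell}\ge1$, and it uses two conditions that the statement omits:
\begin{enumerate}
\item[(a)] $\cD\subseteq\cT$, when it discards the jumps on $\cD$ in its Section~5.1;
\item[(b)] $\delta S_1\ge\Gamma^*$, when it simplifies the union bound at the start of its Section~5.
\end{enumerate}
Under (a) we have $m=0$. Under (b) we have $\Gamma^*/\delta\le\sqrt{S_1\Gamma^*/\delta}$. Since $\Gamma^*\ge2$, we also have $S_1\ge2/\delta$, and so $\Gamma^*\ge\log(T^2S_1^3)\ge\log((1+T)/\delta^2)$. Thus the choice $\Gamma=\Gamma^*$ gives the original theorem with its original error bound.

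Without (b), the choice $\Gamma=\log((1+T)/\delta^2)\le\Gamma^*+O(\log S)$ still gives \eqref{eq:inclusions}. Condition (a) is relaxed to the bound on $m$. That bound holds in both applications of \cite{BMS}, where $\cD$ is fixed or empty.

Finally, \cite{BMS} writes $[0,T]$ in place of $I$. The statistic is undefined for $t<\ell\delta$, and for $t>T-\delta$ it uses data beyond the horizon. If the assumptions hold up to time $T+1$, then Theorem~\ref{thm:main} with that horizon covers all of $[\ell\delta,T]$.
\end{rem}

Conditions (a) and (b) cannot simply be deleted, and the exponent in our bound on $m$ cannot be raised.

\begin{prop}\label{prop:necessary}
There are examples with $\cT=\emptyset$ and $\Gamma^*=O(\log S)$ showing the following.
\begin{enumerate}
\item Let $\theta\in(\theta_\ell,1)$. If $m=\lceil S^\theta\rceil$ is allowed, then the second inclusion in \eqref{eq:inclusions} can fail with probability $1-o(1)$.
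\item If the term $J\Gamma/\delta$ is deleted from \eqref{eq:err}, then $\p(\Eapprox)$ need not tend to $1$.
\end{enumerate}
\end{prop}

\section{Overview of techniques}\label{sec:overview}

The proof has a probabilistic half and a deterministic half. The first is a non-asymptotic estimate for $\Eapprox$. It does not involve $R$, the $L_k$ or $\sep(\cD)$.

\begin{thm}\label{thm:approx}
Let $0<h\le1/2$ and $\Gamma>0$, and suppose that
\[
\err\ge h^\ell S_{\ell+1}+12J\sqrt{S_1\Gamma/h}+4J(\Gamma/h+m).
\]
Then $\p(\Eapprox)\ge1-\eta$, where $\eta:=2(\ell+1)(1+T/h)e^{-\Gamma}$.
\end{thm}

The second half identifies the statistic. A change at $\tau$ adds to the local polynomial the sum of truncated powers
\[
Q_\tau(s):=\mathbf 1(s\ge\tau)\big(\Nbar(s,\tau)-\Nbar(s,\tau^-)\big)
=\mathbf 1(s\ge\tau)\sum_{k=0}^\ell j_k(\tau)\frac{(s-\tau)^k}{k!}.
\]
Up to the approximation error, this is all that the discrete derivative sees.

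\begin{lem}\label{lem:formula}
Let $h=3\ell\delta$. If $\Eapprox$ holds and $\sep(\cT)\ge h$, then for every $t\in I$,
\[
\bigg|\diff N(t)-\sum_{\tau\in\cT\cap(t-\ell\delta,\,t+\delta]}\diff Q_\tau(t)\bigg|\le2^{\ell+1}h\,\err,
\]
and the sum has at most one term.
\end{lem}

The sum is empty far from $\cT$, and it is close to $\delta j_1(t)$ when $t\in\cT$. These two cases give the two inclusions of the theorem.

\section{Polynomial approximation: Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

For $0\le k\le\ell$, remove from $\lambda^{(k)}$ its drift and its jumps on $\cT\cup\cD$:
\[
M_k(t):=\lambda^{(k)}(t)-\lambda^{(k)}(0)-\int_0^t\lambda^{(k+1)}(u)\,du-\sum_{u\in(\cT\cup\cD)\cap(0,t]}j_k(u).
\]
What remains oscillates little on all short intervals at once.

\begin{lem}\label{lem:osc}
Put $x:=2J\Gamma+6J\sqrt{hS_1\Gamma}$. With probability at least $1-\eta$, we have $|M_k(s)-M_k(t)|\le x$ for all $0\le k\le\ell$ and all $s,t\in[0,T]$ with $|s-t|\le h$.
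\end{lem}

We deduce the theorem first and prove the lemma in Section~\ref{sec:osc}.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Work on the event of Lemma~\ref{lem:osc}. Since $\Lambda\le R$, we may also assume that $N$ has no jump on the deterministic finite set $\cD$.

Let $U\subset[0,T]$ be an interval of length at most $h$ that misses $\cT$, and write $\|\cdot\|$ for the supremum norm on $U$. Fix $u\in U$, and put $p:=\Nbar(\cdot,u)$ and $r_k:=\lambda^{(k)}-p^{(k)}$. Then $r_k(u)=0$ for $k\le\ell$, and $\|r_{\ell+1}\|\le S_{\ell+1}$. For $s\in U$ and $k\le\ell$,
\[
r_k(s)-\int_u^s r_{k+1}=\lambda^{(k)}(s)-\lambda^{(k)}(u)-\int_u^s\lambda^{(k+1)}.
\]
The right side differs from $M_k(s)-M_k(u)$ by at most $m$ jumps on $\cD$, each of size at most $J$. For $k=0$ there are no such jumps. Hence
\[
\|r_0\|\le x+h\|r_1\|,\qquad \|r_k\|\le x+mJ+h\|r_{k+1}\|\quad(1\le k\le\ell).
\]
Since $h+h^2+\dots\le2h\le1$, these inequalities give
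\[
\|N-\Nbar(\cdot,u)\|=\|r_0\|\le2x+2hmJ+h^{\ell+1}S_{\ell+1}\le h\,\err.
\]
For the first condition of $\Eapprox$, take $U=(t,t+h)\cap[0,T]$ and let $u\downarrow t$. For the second, take $U=(t-h,t)\cap[0,T]$ and let $u\uparrow t$.
\end{proof}

\subsection{Bounding oscillations: Proof of Lemma~\ref{lem:osc}}\label{sec:osc}
We use two textbook facts. If $W$ is a c\`adl\`ag martingale with paths of finite variation and jumps $w(u)$, then its stochastic exponential
\begin{equation}\label{eq:exp}
V(t):=e^{W(t)-W(b)}\prod_{b<u\le t}\big(1+w(u)\big)e^{-w(u)},\qquad t\ge b,
\end{equation}
is a local martingale \cite[Theorem~I.4.61]{JS}. A nonnegative c\`adl\`ag local martingale started at $1$ ever reaches the level $e^\Gamma$ with probability at most $e^{-\Gamma}$; this is Ville's inequality \cite{Ville}.

Call an event of $N$ \emph{ordinary} if its time is not in $\cT\cup\cD$. By our two assumptions, $M_k$ is the sum of an $(L_k+S_{k+1})$-Lipschitz function and of the jumps $j_k(u)\in[-J,J]$ at ordinary events $u$. In particular, $M_0(t)$ is the number of ordinary events up to time $t$, minus $\int_0^t\lambda^{(1)}$.

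\smallskip
\emph{Step 1: $M_k$ is a martingale.}
The quotient $\epsilon^{-1}\E[M_k(s+\epsilon)-M_k(s)\mid\cF_s]$ is at most $L_k+S_{k+1}+JR$ in absolute value. It tends to $0$ as $\epsilon\downarrow0$, by \eqref{eq:lambda} and the right-continuity of $\lambda^{(k+1)}$, because $(s,s+\epsilon]$ eventually misses $\cD$. Let $F\in\cF_t$. The function $s\mapsto\E[\mathbf 1_FM_k(s)]$ is then Lipschitz on $[t,T]$, and its right derivative is zero by bounded convergence. So it is constant.

\smallskip
\emph{Step 2: one block.}
Fix $k$, a time $b$, and a number $\phi$ with $|\phi|J\le1$. Apply \eqref{eq:exp} to the martingale $W:=\phi M_k+\phi^2J^2M_0$. It jumps only at ordinary events, where $w(u)=\phi j_k(u)+\phi^2J^2$. Therefore
\[
V(t)=\exp\bigg(\phi\big(M_k(t)-M_k(b)\big)-\phi^2J^2\int_b^t\lambda^{(1)}\bigg)
\prod_{\substack{b<u\le t\\ u\text{ ordinary}}}\frac{1+\phi j_k(u)+\phi^2J^2}{e^{\phi j_k(u)}}.
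\]
Every factor in the product is at least $1$, since $e^y\le1+y+y^2$ for $|y|\le1$. So $V$ is positive. By Ville's inequality, with probability at least $1-e^{-\Gamma}$,
\[
\phi\big(M_k(t)-M_k(b)\big)\le\Gamma+2h\phi^2J^2S_1\qquad\text{for all }t\in[b,b+2h]\cap[0,T].
\]
Choose $\phi$ of either sign with $1/|\phi|=J\big(1+\sqrt{hS_1/\Gamma}\big)$. Dividing the right side by $|\phi|$ gives at most $J\Gamma+3J\sqrt{hS_1\Gamma}=x/2$. Thus $|M_k(t)-M_k(b)|\le x/2$ throughout the block, with probability at least $1-2e^{-\Gamma}$.

\smallskip
\emph{Step 3: all blocks.}
Take a union bound over $0\le k\le\ell$ and over the at most $1+T/h$ multiples $b$ of $h$ in $[0,T]$. Two times at distance at most $h$ lie in a common block $[b,b+2h]$, so the triangle inequality finishes the proof. \qed

\section{Higher-order derivatives: Proofs of Lemma~\ref{lem:formula} and Theorem~\ref{thm:main}}\label{sec:derivatives}

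Up to a shift, $\diff$ is a composition of $\ell+1$ first differences, and each of them lowers the degree of a polynomial. So $\diff$ annihilates polynomials of degree at most $\ell$. The absolute values of its coefficients add up to $2^{\ell+1}$.

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Put $a:=t-\ell\delta$. The sample points $a,a+\delta,\dots,t+\delta$ lie in $[a,a+h)$. If $(a,a+h)$ misses $\cT$, then at these points $N$ is within $h\,\err$ of the polynomial $\Nbar(\cdot,a)$.

Otherwise $(a,a+h)$ contains exactly one $\tau\in\cT$. The intervals $(\tau-h,\tau)$ and $(\tau,\tau+h)$ miss $\cT$, and together with $\tau$ they cover the sample points. By the two conditions of $\Eapprox$ and the identity $N(\tau)=\Nbar(\tau,\tau)$, at these points $N$ is within $h\,\err$ of $\Nbar(\cdot,\tau^-)+Q_\tau$.

In either case, apply $\diff$, and note that $\diff Q_\tau(t)=0$ if $\tau>t+\delta$.
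\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $S$ we have $h\le1/2$. By \eqref{eq:err}, Theorem~\ref{thm:approx} applies, and it gives $\p(\Eapprox^c)\le2(\ell+1)\delta^2/h\le2\delta=o(1)$.

Now let $A\ge S^\theta$. Then $\err/A\to0$ and $\delta A\to\infty$. Together with \eqref{eq:conditions}, this shows that for large $S$,
\begin{equation}\label{eq:small}
h\le\kappa,\qquad\rho\delta\le\tfrac14,\qquad2^{\ell+1}h\,\err+\ell\le\tfrac14\delta A.
\end{equation}
Work on $\Eapprox\cap\Eabrupt$, where Lemma~\ref{lem:formula} applies, and let $t\in I$. If $(t-\ell\delta,t+\delta]$ misses $\cT$, the lemma gives $|\diff N(t)|\le\delta A/4$. This proves the second inclusion.

If $t\in\cT$, the only term in the sum is
\[
\diff Q_t(t)=Q_t(t+\delta)-(\ell+1)Q_t(t)=\sum_{k=1}^\ell j_k(t)\frac{\delta^k}{k!}-\ell j_0(t).
\]
We have $j_0(t)\in\{0,1\}$ and $\sum_{k\ge2}\delta^k/k!\le\delta^2$. So this term has absolute value at least $\delta|j_1(t)|(1-\rho\delta)-\ell\ge\frac34\delta A-\ell$. By the lemma and \eqref{eq:small}, $|\diff N(t)|\ge\delta A/2$. This proves the first inclusion.
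\end{proof}

\section{Counterexamples: Proof of Proposition~\ref{prop:necessary}}\label{sec:examples}

In both examples $T=2$, $\cT=\emptyset$ and $J=L_k=\rho=\kappa=1$, so $\Eabrupt$ holds trivially. One may take $\Gamma=\log(3/\delta^2)$, or any larger value that is $O(\log S)$.

For the first claim, we hide one large jump in a cluster of unit jumps. Put $m=A=\lceil S^\theta\rceil$ and $\cD=\{1+i/S^2:1\le i\le m\}$. Let $N$ be the Poisson process with rate $\Lambda(t)=|\cD\cap[0,t]|$. Then $\lambda^{(1)}=\Lambda$, and $\lambda^{(k)}=0$ for $k\ge2$. For large $S$ both assumptions hold with $R=S_k=S$, and $\Gamma^*=O(\log S)$. Since $N$ vanishes on $[0,1]$, we have $\diff N(1)=N(1+\delta)$. This is a Poisson variable with mean at least $m(\delta-1/S)=(1-o(1))\delta A$, which tends to infinity. By Chebyshev's inequality it exceeds $\delta A/2$ with probability $1-o(1)$. So there is an alarm at $t=1$, although $\cT$ is empty.

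For the second claim, let $\ell=2$ and $\cD=\emptyset$, and let $N$ be a Poisson process of rate $1$. The bounds $R=S_1=S_3=1$ and $S_2=S$ are valid, and $\Gamma^*=O(\log S)$. If the term $J\Gamma/\delta$ is deleted, we may take $h\,\err=O(\delta^3+\sqrt{\delta\log S})=o(1)$. But $\Nbar(s,t)=N(t)+s-t$, so $N(s)-\Nbar(s,t)\ge1-h$ when $s$ is an event time and $t$ is slightly smaller than $s$. Hence for large $S$ the event $\Eapprox$ fails whenever $N$ has an event, and $\p(\Eapprox)\le e^{-2}$. \qed

\end{document}
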